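\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\br}[3]{\langle #1\,|\,#2\,|\,#3\rangle}

\title{Axiomatic $S^1$ Morse-Bott theory via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings and Nelson attach a ``cascade homology'' to a system of moduli spaces with evaluation maps to circles, and show that it is independent of base points, functorial, and homotopy invariant. We give a short proof of their theorem, over $\Z$ and under their axioms. Instead of compactifying moduli spaces of cascades, we record the rigid cascades leaving or entering a generator in a step function on the circles, and apply Stokes' theorem to the given one-dimensional moduli spaces. The outcome is one formula for the square of the differential, from which every part of the theorem follows. We also correct a sign in the orientation conventions.
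\end{abstract}

\tableofcontents

\section{Introduction}

Floer theories with a circle symmetry often have circles of critical points. A flow line then has an upper and a lower endpoint on these circles, and two flow lines can be glued only when their endpoints match. One way to obtain a chain complex is to count the cascades of Bourgeois \cite{B} and Frauenfelder \cite{Fr}. For circles this can be done using one base point on each circle, as in \cite{BEE}; see also \cite{BO}. Hutchings and Nelson \cite{HN} gave axioms, those of a ``Morse-Bott system'', under which this construction is functorial, and in \cite{HN2} they used it to obtain invariants of contact structures.

The proof in \cite{HN} compactifies the one-dimensional spaces of cascades by listing their ends and gluing most of these in pairs. It then revisits that construction to find the error terms for compositions and homotopies. Changing base points calls for a further variant, whose details are omitted there. The purpose of this paper is to replace all of this by one computation, in which no compactification has to be constructed.

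\subsection{Summary of results}

The terms in the following statement are defined in \S\ref{sec:defs} and \S\ref{sec:cascade}.

\begin{theorem}[{\cite[Thm.\ 1.1]{HN}}]
\label{thm:main}
\begin{description}
\item{(a)} Every Morse-Bott system $A$ has a well-defined cascade homology $H_*(A)$, which up to canonical isomorphism does not depend on the base points.
\item{(b)} Let $\Phi$ be a morphism from $A_1$ to $A_2$.
\begin{description}
\item{(i)} It induces a map $\Phi_*:H_*(A_1)\to H_*(A_2)$ which depends on no choices.
\item{(ii)} The identity morphism induces the identity map.
\item{(iii)} If $\Phi$ is composable with a morphism $\Psi$ from $A_2$ to $A_3$, then $(\Psi\circ\Phi)_*=\Psi_*\circ\Phi_*$.
\item{(iv)} If $\Phi'$ is homotopic to $\Phi$, then $\Phi'_*=\Phi_*$.
\end{description}
\end{description}
\end{theorem}

Here is the idea. For generators $a$ and $b$ of the cascade complex, we write down chains $\sigma_a$ and $\tau_b$ on the circles, which act as the unstable manifold of $a$ and the stable manifold of $b$. Let $M$ denote the given moduli spaces. If the boundary of $M$ consists of the broken flow lines together with an error term $G$, then Stokes' theorem for the fiber product of $\sigma_a$, $M$ and $\tau_b$ says that the cascade differential $D$ satisfies
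\[
D^2=G_\sharp,
\]
where $G_\sharp$ counts cascades passing once through $G$. Four choices of $(M,G)$ show that $D^2=0$, that morphisms give chain maps, that these compose correctly, and that they are homotopy invariant. Our hypotheses are weak enough that the diagonal is a morphism and a strict unit for composition. Independence of base points is therefore a special case of functoriality.

We use the definitions of \cite{HN} but none of its results. In particular we neither need nor reprove the existence of compactifications for a composition of morphisms \cite[Prop.\ 2.12]{HN}. The map in (iii) is defined by a count that does not refer to compactifications, and we show directly that it is a chain map.

\subsection{A correction to one sign}

Convention 2.2 of \cite{HN} orients the space $M_d(x,y,q)$ of flow lines with lower endpoint $q$ as minus the level set $e_-^{-1}(q)$. With that sign the differential need not square to zero, as Example~\ref{ex:sign} shows. We orient this space, and its analogues for morphisms and homotopies, by
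\begin{equation}
\label{eqn:sign}
M_d(x,y,q)=-M_d(x,y)\times_{S(y)}\{q\}=(-1)^d\,e_-^{-1}(q).
\end{equation}
This is a change only for $d=2$. The boundary formulas in the axioms of \cite{HN} stay as printed. With \eqref{eqn:sign} they do follow from the boundary formula for a manifold with corners, which is their stated motivation \cite[Rem.\ 2.5]{HN}.

\subsection{Comparison with other approaches}

\begin{remark}
From \cite{HN} we keep the device of assembling several systems into a block triangular one, the conjugation that governs the signs there, and the triangularity argument in Lemma~\ref{lem:iso}. What is different is Proposition~\ref{prop:key} and its proof, and the use of the diagonal. We know of no other proof of Theorem~\ref{thm:main} in the literature.
\end{remark}

\begin{remark}
Letting moduli spaces act on chains in the critical manifolds goes back to Fukaya \cite{Fu}. Zhou \cite{Z}, building on Harvey and Lawson \cite{HL}, explained that cascades arise when the homological perturbation lemma is applied to such a complex. This is the source of our chains $\sigma_a$ and $\tau_b$, which correspond to the perturbed inclusion and projection of that lemma (see \cite{C}). Zhou's theorems have real coefficients and assume compactifications with corners. The present axioms give compactifications only over generic points, and the endpoint of a flow line need not be generic. So they do not directly supply a complex to perturb. (An implementation of Fukaya's approach is announced, but not given, in \cite{HN}.) We avoid the issue by never forming that complex. The idea of imposing boundary relations only as equalities of chains also appears in Daemi and Miller Eismeier \cite[\S4.2]{DM}.
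\end{remark}

\subsection{The rest of the paper}

In \S\ref{sec:mbs} we restate the axioms in a condensed notation. The key formula is proved in \S\ref{sec:setup}--\S\ref{sec:key}, and the remainder of \S\ref{sec:cascade} deduces Theorem~\ref{thm:main} from it.

\section{Morse-Bott systems}
\label{sec:mbs}

\subsection{Conventions}

\subsubsection{Orientations}

Level sets are oriented with the normal direction first. Given maps $e_-:Y\to S$ and $e_+:Z\to S$ to an oriented circle, we write $YZ$ for the fiber product. Where it is transverse, we orient it as $(-1)^{\dim Y-1}$ times the zero set of $e_--e_+$ in $Y\times Z$. These are the conventions of \cite[\S2.1]{HN}. The product is associative, since both bracketings of $YZW$ give $(-1)^{\dim Z-1}$ times the common zero set of the two differences. The circle $S$ is a unit, and for a point $t\in S$ we have
\begin{equation}
\label{eqn:point}
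tZ=e_+^{-1}(t),\qquad Yt=(-1)^{\dim Y-1}e_-^{-1}(t).
\end{equation}

\subsubsection{Correspondences and their cuts}

A \emph{family of circles} is a countable\footnote{Countability is implicit in the generic choice of base points in \cite{HN}, and it costs nothing. By the Finiteness axiom below, a cascade complex is the union of the subcomplexes given by finite sets of circles that are closed under following flow lines. All of our maps restrict to such subcomplexes, so an uncountable family can be treated by a direct limit.} set $X$ with, for each $x\in X$, an oriented circle $S(x)$ and a local system $\mc O_x$ on it with fiber $\Z$. Let $\nu_x=\pm1$ be the monodromy. Note that $\mc O_x\otimes\mc O_x=\Z$ canonically.

A \emph{correspondence} $F$ from $X$ to $X'$ consists of smooth $d$-manifolds $F_d(x,y)$, for $x\in X$, $y\in X'$ and $0\le d\le3$, with smooth maps $e_+$ to $S(x)$ and $e_-$ to $S(y)$, and orientations with values in $e_+^*\mc O_x\otimes e_-^*\mc O_y$. For each $x$, only finitely many of these may be nonempty. We write $F+F'$ for disjoint union, $-F$ for orientation reversal, and $FF'$ for the union of the fiber products over all intermediate circles. The \emph{conjugate} of $F$ is given by $\ul F_d=(-1)^dF_d$.

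Choose a base point $p_x$ on each circle $S(x)$. The source and target of a correspondence receive independent choices, except for the correspondence $M$ of a Morse-Bott system, which only joins distinct circles. A \emph{cut} of $F$ is a fiber product
\[
\alpha F_d(x,y)\beta,\qquad \alpha\in\{S(x),p_x\},\quad\beta\in\{S(y),p_y\}.
\]
We omit $\alpha$ or $\beta$ from the notation when it is the whole circle. For generic base points all cuts are transverse, by Sard's theorem. A cut of dimension zero is called \emph{rigid}. The one-dimensional cuts are of four kinds: $F_1$, $p_xF_2$, $F_2p_y$ and $p_xF_3p_y$.

Here ``generic'' means outside a null set, which we may enlarge countably many times. Every condition that we impose involves one base point or two independent ones. For a condition on two points, we also ask of each point that almost every partner satisfy the condition with it. By Fubini's theorem this is again generic. Consequently, \emph{given finitely many generic choices of base points, almost every further choice is jointly generic with each of them.}

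\subsubsection{Compactifications and general position}

We call $F$ \emph{compactified} if each $F_0(x,y)$ is finite and, for generic base points, each one-dimensional cut $N$ comes with a compact oriented topological $1$-manifold $\overline N$ over which $e_\pm$ extend continuously. Here $\overline N$ is the union of $N$ and finitely many \emph{added points}, which include $\partial\overline N$.

Let $B$ be a correspondence whose rigid cuts are finite. We write $\partial F=B$ if every one-dimensional cut $N=\alpha F_d(x,y)\beta$ satisfies
\begin{equation}
\label{eqn:boundary}
\partial\overline N=(-1)^{\dim\alpha-1}\,\alpha B_{d-1}(x,y)\beta
\end{equation}
after both sides are pushed forward by $(e_+,e_-)$ to $0$-chains on $S(x)\times S(y)$.

Let $F$ be compactified. A point $t$ is \emph{good above $F$} if, on every cut $F\beta$ of dimension at most one, it is a regular value of $e_+$ and is not the value of $e_+$ at an added point. Thus $t$ has no preimage in a rigid cut $F\beta$. In a one-dimensional cut its preimage is closed and discrete in $\overline N$, hence finite. We define \emph{good below $F$} in the same way, using $e_-$ on the cuts $\alpha F$.

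Generic base points are good above and below $F$.\footnote{Consider the pairs $(p,q)$ such that $p$ is the value of $e_+$ at an added point of $F_2q$. For generic $q$ there are finitely many such $p$. Fubini's theorem applies because the condition is Borel: it says that $e_+\to p$ along a divergent sequence in $F_2$ on which $e_-=q$.} In particular all rigid cuts of $F$ are finite.

For compactified $F$ and $F'$, we write $F\pitchfork F'$ if, for generic base points:
\begin{itemize}
\item the values of $e_-$ on the rigid cuts $\alpha F$ are good above $F'$;
\item the values of $e_+$ on the rigid cuts $F'\beta$ are good below $F$.
\end{itemize}
A rigid cut of $FF'$ is a union of products $(\alpha F)(F'\beta)$ with one factor rigid and the other one-dimensional. So it is transverse and finite when $F\pitchfork F'$.

\subsection{The fundamental definitions}
\label{sec:defs}

\begin{definition}
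\label{def:system}
A \emph{Morse-Bott system} $A$ is a family of circles $X$, a grading $|\cdot|:X\to\Z/2$, and a compactified correspondence $M$ from $X$ to itself, such that
\[
M\pitchfork M,\qquad \partial M=\ul MM,
\]
and the following hold.
\begin{description}
\item{(Grading)} $M_d(x,y)$ is empty unless $d\equiv|x|-|y|$.
\item{(Finiteness)} Each $x_0\in X$ begins only finitely many sequences $x_0,\dots,x_k$ with every $M(x_{i-1},x_i)$ nonempty. In particular no such sequence repeats an element.
\end{description}
\end{definition}

Below, $A_i$ denotes a Morse-Bott system with circles $X_i$ and correspondence $M^i$.

\begin{definition}
A \emph{morphism} from $A_1$ to $A_2$ is a compactified correspondence $\Phi$ from $X_1$ to $X_2$, with $\Phi_d(x,y)$ empty unless $d\equiv|x|-|y|+1$, such that
\[
M^1\pitchfork\Phi\pitchfork M^2,\qquad \partial\Phi=M^1\Phi+\ul\Phi M^2.
\]
A \emph{homotopy} from $\Phi$ to $\Phi'$ is a compactified correspondence $K$, with $K_d(x,y)$ empty unless $d\equiv|x|-|y|$, such that
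\[
M^1\pitchfork K\pitchfork M^2,\qquad \partial K=\Phi'-\Phi+\ul M^1K+\ul KM^2.
\]
\end{definition}

\begin{definition}
\label{def:composable}
Morphisms $\Phi:A_1\to A_2$ and $\Psi:A_2\to A_3$ are \emph{composable} if $\Phi\pitchfork\Psi$, and the products $\Phi\Psi$, $M^1\Phi\Psi$ and $\Phi\Psi M^3$ are transverse whenever the dimensions of the factors sum to at most $3$. Their \emph{composition} $\Psi\circ\Phi$ is $\Phi\Psi$.
\end{definition}

These definitions ask somewhat less than the original ones.

\begin{lemma}
The Morse-Bott systems, morphisms, homotopies and composable pairs of \cite[Defs.\ 2.1, 2.7, 2.15, 2.10]{HN} satisfy the definitions above.
\end{lemma}

\begin{proof}
The grading and finiteness conditions are unchanged. Parts (a)--(d) of the Compactification axioms in \cite{HN} say that $M$, $\Phi$ and $K$ are compactified. In each case, the four boundary formulas there are \eqref{eqn:boundary} for the four kinds of one-dimensional cut, with a bijection in place of our equality of $0$-chains. (The minus sign of \eqref{eqn:sign} appears on both sides.)

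Wherever we require $F\pitchfork F'$, it is assumed in \cite{HN} that $F_dF'_{d'}$ is transverse for $d+d'\le3$. By Sard's theorem, so is $(\alpha F)(F'\beta)$ when one factor is rigid and the other has dimension at most one. This is our condition on regular values. Our condition on added points is part (e) of the Compactification axioms, or for composable pairs, parts (c) and (e) of \cite[Def.\ 2.10]{HN}. Parts (a) and (b) of that definition give the rest of Definition~\ref{def:composable}.
\end{proof}

\subsection{The diagonal}

Given $A$, let $\Delta_1(x,x)=S(x)$ with $e_\pm$ the identity, and let all other $\Delta_d(x,y)$ be empty. The \emph{identity morphism} of \cite{HN} is $I=\Delta+\R\times M$. Every cut of $\R\times M$ has a factor of $\R$, so $I$ and $\Delta$ have the same rigid cuts.

\begin{lemma}
\label{lem:diagonal}
$\Delta$ is a morphism from $A$ to itself. For compactified $F$ we have $\Delta\pitchfork F\pitchfork\Delta$ and $\Delta F=F=F\Delta$, where $\Delta$ denotes the diagonal of the source or target.
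\end{lemma}

\begin{proof}
The nonempty cuts of $\Delta$ are base points and whole circles. So $\Delta\pitchfork F\pitchfork\Delta$ says only that generic base points are good for $F$. The last equation holds because a circle is a unit for the fiber product. Finally, the one-dimensional cuts of $\Delta$ are closed, and the rigid cuts of $M\Delta+\ul\Delta M=M-M$ vanish as $0$-chains.
\end{proof}

\section{Cascade homology}
\label{sec:cascade}

Base points are generic from now on.

\subsection{Setup}
\label{sec:setup}

A \emph{$0$-chain} on $S(x)$ is a finite sum of points with coefficients in $\mc O_x$. A \emph{$1$-chain} is a step function $f$ with values in $\mc O_x$, regarded as a weighted sum of positively oriented arcs. Its boundary is
\[
\partial f=\sum_t\big(f(t^-)-f(t^+)\big)\,t.
\]
At a jump we assign to $f$ the mean of its two one-sided limits. A \emph{chain} on $X$ consists of a $0$-chain and a $1$-chain on each circle. Let $\epsilon$ act on $i$-chains by $(-1)^i$.

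For chains $\sigma$ on $S(x)$ and $\tau$ on $S(y)$ of pure dimension, let
\[
\br\sigma F\tau
\]
be the signed count of the zero-dimensional fiber product $\sigma F_d(x,y)\tau$, where $d=2-\dim\sigma-\dim\tau$. Here a $1$-chain stands for the whole circle, and weights each point $u$ of the fiber product by its value at $e_+(u)$ or $e_-(u)$. We extend this bilinearly. The chain on the left will always involve finitely many circles.

Call a chain \emph{based} if its $0$-dimensional part is supported at the base points. For based chains, $\br\sigma F\tau$ is a weighted count of the rigid cuts of $F$. The count is also finite and transverse when $\tau$ is based and $\sigma$ is a point good above $F$, or when $\sigma$ is based and $\tau$ is a point good below $F$.

\begin{lemma}[Stokes]
\label{lem:stokes}
Suppose that $\partial F=B$. Let $\sigma$ and $\tau$ be based chains such that the jumps of $\sigma$ are good above $F$ and the jumps of $\tau$ are good below $F$. Then
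\[
\br{\partial\sigma}F\tau+\br\sigma F{\partial\tau}=\br{\epsilon\sigma}B\tau.
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma$ and $\tau$ have pure dimension and live on single circles $S(x)$ and $S(y)$. Let $N=\alpha F_d(x,y)\beta$ be the one-dimensional cut with $\dim\alpha=\dim\sigma$ and $\dim\beta=\dim\tau$. On $\overline N$ put $f=\sigma\circ e_+$ and $g=\tau\circ e_-$; for a $0$-chain this means its constant coefficient. An ordinary orientation of $\overline N$ trivializes $e_+^*\mc O_x\otimes e_-^*\mc O_y$, and so makes $w=fg$ a numerical function.

Since the jumps of $\sigma$ and $\tau$ are good, $f$ and $g$ jump at only finitely many points $u$, and all of these lie in $N$. Denote the limits just before and just after $u$ by superscripts $-$ and $+$. Then
\[
w^--w^+=(f^--f^+)\,g(u)+f(u)\,(g^--g^+).
\]
This holds even if both factors jump, because $f(u)$ and $g(u)$ are means. By \eqref{eqn:point}, the terms on the right are the contributions of $u$ to $\br{\partial\sigma}F\tau$ and $\br\sigma F{\partial\tau}$. The sum of the left side over $u$ telescopes to $-w(\partial\overline N)$, which equals $(-1)^{\dim\sigma}\br\sigma B\tau$ by \eqref{eqn:boundary}.
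\end{proof}

\subsection{Cascades: definition}
\label{sec:cascades}

In this subsection and the next, $M$ is any compactified correspondence from $X$ to itself that satisfies Finiteness and $M\pitchfork M$.

Fix a generator of each $\mc O_x(p_x)$. Let $C$ be the free abelian group on symbols $\check x$ and $\hat x$ for $x\in X$. To each of these we attach two chains on $S(x)$:
\[
\alpha_{\check x}=p_x,\quad\alpha_{\hat x}=S(x),\qquad\qquad
\beta_{\check x}=S(x),\quad\beta_{\hat x}=-p_x.
\]
The coefficient is the chosen generator, transported forwards from $p_x$ for $\alpha_{\hat x}$ and backwards from $p_x$ for $\beta_{\check x}$. The minus sign is that of \eqref{eqn:sign}. We have
\begin{equation}
\label{eqn:monodromy}
\partial\alpha_{\hat x}=(\nu_x-1)\,\alpha_{\check x},\qquad
\partial\beta_{\check x}=(\nu_x-1)\,\beta_{\hat x}.
\end{equation}

\begin{definition}
Let $a$ and $b$ be generators over $x$ and $y$. A \emph{cascade} from $a$ to $b$ is a sequence $(u_1,\dots,u_k)$ with $k\ge1$ and $u_i\in M(x_{i-1},x_i)$, where $x_0=x$ and $x_k=y$, such that:
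\begin{itemize}
\item Each $u_i$ lies in a rigid cut. We cut by $\alpha_a$ on the left of $u_1$, by $\beta_b$ on the right of $u_k$, and by whole circles elsewhere.
\item For $0<i<k$, the points $p_{x_i}$, $e_-(u_i)$, $e_+(u_{i+1})$ are distinct and in positive cyclic order.
\end{itemize}
Its sign is the product of the signs of the $u_i$ in these cuts. The local coefficients are matched by forward transport from $p_x$ to $e_+(u_1)$, from $e_-(u_i)$ to $e_+(u_{i+1})$, and from $e_-(u_k)$ to $p_y$.

The set $\mc M(a,b)$ of cascades is finite, and for given $a$ it is empty for all but finitely many $b$. Define $D:C\to C$ by
\[
\langle Da,b\rangle=\#\mc M(a,b),\qquad\text{except that}\qquad\langle D\hat x,\check x\rangle=\nu_x-1.
\]
\end{definition}

This is the differential of \cite[\S3.2--3.4]{HN}. In a cascade with $u_i\in M_{d_i}$, the sum of the $d_i$ is the number of point constraints. This is odd exactly when $a$ and $b$ are both hats or both checks. So for a Morse-Bott system $D$ has odd degree, where $|\check x|=|x|$ and $|\hat x|=|x|+1$.

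The following example shows why \eqref{eqn:sign} is needed. It is not used later.

\begin{example}
\label{ex:sign}
Take four copies $x,y,y',z$ of $S^1=\R/\Z$ with trivial local systems, with $y'$ odd and the others even. The nonempty moduli spaces are:
\begin{itemize}
\item $M_2(x,y)=S^1\times S^1$, with $e_+$ and $e_-$ the first and second projections;
\item $M_0(y,z)$, one positive point with $e_\pm=0$;
\item $M_1(x,y')=M_1(y',z)=S^1$, with $e_+=\mathrm{id}$ and $e_-=0$;
\item $M_2(x,z)=S^1\times\R$, with $e_+$ the projection and $e_-=0$.
\end{itemize}
The only noncompact one-dimensional cut is $p_xM_2(x,z)=\R$. Its ends correspond to $-p_xM_2(x,y)M_0(y,z)$ and $p_xM_1(x,y')M_1(y',z)$. No broken flow line meets a generic constraint on $e_-$, so the axioms of \cite{HN} hold with either sign convention. We have
\[
D\check x=\check y'+\kappa\hat y,\qquad D\check y'=D\hat y=\check z,
\]
where $\kappa$ is the sign of the point $(p_x,p_y)\in M_2(x,y)$. Equation \eqref{eqn:sign} gives $\kappa=-1$. The convention printed in \cite{HN} gives $\kappa=1$, and then $D^2\check x=2\check z$.
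\end{example}

\subsection{Cascades: the key property}
\label{sec:key}

For a cascade $\mathbf u=(u_1,\dots,u_k)$ ending at $\check z$, let $[e_-(\mathbf u),p_z]$ be the positive arc from $e_-(u_k)$ to $p_z$. We give it the locally constant weight which at $p_z$ equals the chosen generator times the sign of $\mathbf u$. For a cascade $\mathbf v$ starting at $\hat z$, define the weighted arc $[p_z,e_+(\mathbf v)]$ in the same way. Set
\begin{equation}
\label{eqn:chains}
\sigma_a=\alpha_a+\sum_z\sum_{\mathbf u\in\mc M(a,\check z)}[e_-(\mathbf u),p_z],\qquad
\tau_b=\beta_b+\sum_z\sum_{\mathbf v\in\mc M(\hat z,b)}[p_z,e_+(\mathbf v)].
\end{equation}
These are based chains. Since $M\pitchfork M$, the jumps of $\sigma_a$ are good above $M$, and those of $\tau_b$ are good below $M$.

Given a correspondence $F$ with finite rigid cuts, define a linear map $F_\sharp$ by
\begin{equation}
\label{eqn:sharp}
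\langle F_\sharp a,b\rangle=\br{\epsilon\sigma_a}F{\tau_b}.
\end{equation}
Here $F$ may join two different families, each with its own $M$; then $\sigma_a$ is formed in the source and $\tau_b$ in the target. Because of the means, the coefficients are a priori rational, but they will be integers in every case below.

\begin{proposition}
\label{prop:key}
If $\partial M=\ul MM+G$, where $G$ has finite rigid cuts, then $D^2=G_\sharp$.
\end{proposition}

\begin{proof}
Let $\lambda_a$ be the $0$-chain obtained by pushing forward the zero-dimensional part of $\sigma_aM$ by $e_-$. Let $\rho_b$ be the $0$-chain obtained by pushing forward the zero-dimensional part of $M\tau_b$ by $e_+$.

A flow line can be appended to a cascade $\mathbf u$ exactly when it starts inside the arc $[e_-(\mathbf u),p_z]$, and the weight of the arc there is the one prescribed by the sign rule. The same holds for prepending a flow line to $\mathbf v$. So by splitting off the last or first entry of a cascade, we get
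\begin{equation}
\label{eqn:count}
\br{\sigma_a}M{\beta_b}=\#\mc M(a,b)=\br{\alpha_a}M{\tau_b}.
\end{equation}
For the same reason, $\lambda_a$ is the sum of the weighted initial points $e_-(\mathbf u)$ of the arcs in $\sigma_a$, and $\rho_b$ is the sum of the weighted final points $e_+(\mathbf v)$ of the arcs in $\tau_b$. Together with \eqref{eqn:monodromy}, this gives
\begin{equation}
\label{eqn:ends}
\partial\sigma_a+\lambda_a=\sum_z\langle Da,\check z\rangle\,\alpha_{\check z},\qquad
\partial\tau_b-\rho_b=\sum_z\langle D\hat z,b\rangle\,\beta_{\hat z}.
\end{equation}

Next consider a point counted by $\br{\epsilon\sigma_a}{\ul MM}{\tau_b}$. It lies in a product $(\sigma M_d)(M_{d'}\tau)$, where $\sigma$ and $\tau$ are parts of $\sigma_a$ and $\tau_b$ of pure dimension. One factor has dimension zero and the other has dimension one. The sign $(-1)^{\dim\sigma+d}$ coming from $\epsilon$ and the conjugation is $-1$ if the first factor has dimension zero, and $+1$ otherwise. Hence
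\[
\br{\epsilon\sigma_a}{\ul MM}{\tau_b}=-\br{\lambda_a}M{\tau_b}+\br{\sigma_a}M{\rho_b}.
\]
Lemma~\ref{lem:stokes} for $\sigma_a$, $M$ and $\tau_b$ therefore reads
\[
\br{\partial\sigma_a+\lambda_a}M{\tau_b}+\br{\sigma_a}M{\partial\tau_b-\rho_b}=\langle G_\sharp a,b\rangle.
\]
By \eqref{eqn:ends} and \eqref{eqn:count}, the left side is
\[
\sum_z\langle Da,\check z\rangle\langle D\check z,b\rangle+\sum_z\langle Da,\hat z\rangle\langle D\hat z,b\rangle=\langle D^2a,b\rangle.\qedhere
\]
\end{proof}

For a Morse-Bott system $A$ we have $G=\emptyset$, so $D^2=0$. The \emph{cascade homology} $H_*(A,P)$ is the homology of $(C,D)$, where $P$ denotes the choice of base points.

\subsection{Induced maps on cascade homology}

Let $\epsilon$ act on $C$ by $\epsilon\check x=\check x$ and $\epsilon\hat x=-\hat x$.

\begin{lemma}
\label{lem:conjugate}
Replacing $M$ by $\ul M$ turns a Morse-Bott system into a Morse-Bott system. It replaces $D$ by $-\epsilon D\epsilon$, and $\sigma_{\epsilon a}$ by $\epsilon\sigma_a$.
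\end{lemma}

\begin{proof}
Multiplying $\partial M_d=\sum_{i+j=d}(-1)^iM_iM_j$ by $(-1)^d$ gives $\partial\ul M=M\ul M$, as required. The sign of a cascade is multiplied by $(-1)^{\sum d_i}$, so it changes exactly when the cascade joins two hats or two checks. This gives the formula for $D$. It also shows that $\sigma_{\hat x}$ is unchanged, while the arcs in $\sigma_{\check x}$ change sign, which is the last claim.
\end{proof}

Let $\Phi:A_1\to A_2$ be a morphism. Its \emph{cone} is the correspondence $\ul M^1+\Phi+M^2$ on $X_1\sqcup X_2$, with the grading of $X_1$ shifted by one. The axioms for $\Phi$, together with Lemma~\ref{lem:conjugate}, say that this is a Morse-Bott system.

A cascade from $X_1$ to $X_2$ has exactly one entry in $\Phi$. The entries before it are recorded by the chain $\sigma_a$ of $\ul M^1$, and those after it by the chain $\tau_b$ of $M^2$. So by Lemma~\ref{lem:conjugate}, the differential of the cone is
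\begin{equation}
\label{eqn:cone}
\begin{pmatrix}-\epsilon D_1\epsilon&0\\ \Phi_\sharp\epsilon&D_2\end{pmatrix}.
\end{equation}
Its square is zero, so $D_2\Phi_\sharp=\Phi_\sharp D_1$. Thus $\Phi_\sharp$ is a chain map of degree zero. Denote the map on homology by
\[
\Phi^{P_2,P_1}:H_*(A_1,P_1)\longrightarrow H_*(A_2,P_2).
\]

In \cite[\S3.6]{HN}, the lower left entry of \eqref{eqn:cone} is taken as the definition of $\Phi_\sharp$, so our map is the same as theirs. The comparison uses only that \eqref{eqn:sharp} never evaluates a step function at a jump. This is also true for a composition $F=\Phi\Psi$. Indeed, such an evaluation would give a point in a cut of $F$, $M^1F$ or $FM^3$ of expected dimension $-1$, and these cuts are empty by Definition~\ref{def:composable} and Sard's theorem. Hence $(\Phi\Psi)_\sharp$ is the map $(\Psi\circ\Phi)_\sharp$ of \cite{HN}.

\subsection{Functoriality}

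\begin{proposition}
\label{prop:functorial}
If $\Phi:A_1\to A_2$ and $\Psi:A_2\to A_3$ are morphisms with $\Phi\pitchfork\Psi$, then $(\Phi\Psi)_\sharp$ is a chain map, and it is chain homotopic to $\Psi_\sharp\Phi_\sharp$.
\end{proposition}

\begin{proof}
On $X_1\sqcup X_2\sqcup X_3$ put
\[
M=M^1+\ul\Phi+\ul M^2+\Psi+M^3.
\]
This satisfies Finiteness and $M\pitchfork M$. On $X_1\sqcup X_2$ it is the conjugate of the cone of $\Phi$, and on $X_2\sqcup X_3$ it is the cone of $\Psi$. From $X_1$ to $X_3$, the correspondence $M$ is empty, while $\ul MM=\Phi\Psi$. So $\partial M=\ul MM+G$ with $G=-\Phi\Psi$.

By \eqref{eqn:cone} and Lemma~\ref{lem:conjugate}, for some $k$ we have
\[
D=\begin{pmatrix}D_1&0&0\\ -\epsilon\Phi_\sharp&-\epsilon D_2\epsilon&0\\ k&\Psi_\sharp\epsilon&D_3\end{pmatrix}.
\]
The map $G_\sharp$ involves only the part of $\sigma_a$ on $X_1$ and the part of $\tau_b$ on $X_3$, and these are the chains \eqref{eqn:chains} for $A_1$ and $A_3$. So the lower left entry of the equation $D^2=G_\sharp$ from Proposition~\ref{prop:key} is
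\[
kD_1+D_3k-\Psi_\sharp\Phi_\sharp=-(\Phi\Psi)_\sharp.\qedhere
\]
\end{proof}

\subsection{Homotopy invariance}

\begin{proposition}
\label{prop:homotopy}
If $K$ is a homotopy from $\Phi$ to $\Phi'$, then $\Phi_\sharp$ and $\Phi'_\sharp$ are chain homotopic.
\end{proposition}

\begin{proof}
On $X_1\sqcup X_2$, the correspondence $M=M^1+K+M^2$ satisfies Finiteness, $M\pitchfork M$, and $\partial M=\ul MM+(\Phi'-\Phi)$. The diagonal blocks of $D$ are $D_1$ and $D_2$. If $k$ is the lower left block, then Proposition~\ref{prop:key} gives $kD_1+D_2k=\Phi'_\sharp-\Phi_\sharp$.
\end{proof}

\subsection{Independence of the choice of base points}

By Lemma~\ref{lem:diagonal}, Proposition~\ref{prop:functorial} applies to the pairs $(\Phi,\Delta)$ and $(\Delta,\Phi)$ for every morphism $\Phi$. So for generic choices of base points on the appropriate systems,
\begin{equation}
\label{eqn:unit}
\Delta^{R,Q}\,\Phi^{Q,P}=\Phi^{R,P},\qquad \Phi^{R,Q}\,\Delta^{Q,P}=\Phi^{R,P}.
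\end{equation}

\begin{lemma}
\label{lem:iso}
$\Delta^{Q,P}$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $a$ and $b$ lie over $x$ and $y$. By \eqref{eqn:sharp}, $\langle\Delta_\sharp a,b\rangle=0$ unless $y=x$ or a sequence of nonempty moduli spaces leads from $x$ to $y$. If $y=x$, then only $\alpha_a$ and $\beta_b$ contribute. The coefficient is then $\pm1$ if $a$ and $b$ are both hats or both checks, and $0$ otherwise. So $\Delta_\sharp$ is triangular with diagonal entries $\pm1$. By Finiteness, only finitely many $y$ can be reached from each $x$, so $\Delta_\sharp$ is bijective.
\end{proof}

\begin{proposition}
\label{prop:base}
For any two generic choices $P,P'$ of base points for $A$, there is a canonical isomorphism $\theta_{P',P}:H_*(A,P)\to H_*(A,P')$, and these satisfy:
\begin{description}
\item{(a)} $\theta_{P,P}=\mathrm{id}$ and $\theta_{P'',P'}\theta_{P',P}=\theta_{P'',P}$.
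\item{(b)} $\theta_{P',P}=\Delta^{P',P}$ when the pair $(P,P')$ is generic.
\item{(c)} $\theta_{P_2',P_2}\Phi^{P_2,P_1}=\Phi^{P_2',P_1'}\theta_{P_1',P_1}$ for any morphism $\Phi$ and generic pairs $(P_1,P_2)$ and $(P_1',P_2')$.
\end{description}
\end{proposition}

\begin{proof}
Choose $Q$ jointly generic with each of $P$ and $P'$, and put
\[
\theta_{P',P}=(\Delta^{Q,P'})^{-1}\Delta^{Q,P}.
\]
By \eqref{eqn:unit} with $\Phi=\Delta$, this is unchanged when $Q$ is replaced by a further generic choice $R$. Any two choices of $Q$ admit a common $R$, so $\theta_{P',P}$ does not depend on $Q$. Part (a) follows by using one $Q$ throughout, and (b) follows from $\Delta^{Q,P'}\Delta^{P',P}=\Delta^{Q,P}$.

For (c), choose $(Q_1,Q_2)$ jointly generic with each of the two pairs. By \eqref{eqn:unit},
\[
\Delta^{Q_2,P_2}\,\Phi^{P_2,P_1}=\Phi^{Q_2,P_1}=\Phi^{Q_2,Q_1}\,\Delta^{Q_1,P_1}.
\]
The same holds with $P_i'$ in place of $P_i$, and eliminating $\Phi^{Q_2,Q_1}$ gives (c).
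\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Part (a) follows from Propositions~\ref{prop:key} and~\ref{prop:base}(a). Part (b.i) follows from \eqref{eqn:cone} and Proposition~\ref{prop:base}(c).

The identity morphism $I$ has the same rigid cuts as $\Delta$, so $I_\sharp=\Delta_\sharp$. Part (b.ii) is therefore Proposition~\ref{prop:base}(b). This also shows that our identifications $\theta$ agree with those of \cite{HN}, which are defined using $I$.

For (b.iii), extend any generic pair $(P_1,P_3)$ to a generic triple and apply Proposition~\ref{prop:functorial}. Part (b.iv) is Proposition~\ref{prop:homotopy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} F. Bourgeois, \emph{A Morse-Bott approach to contact homology}, PhD thesis, Stanford University, 2002.

\bibitem{BEE} F. Bourgeois, T. Ekholm and Y. Eliashberg, \emph{Effect of Legendrian surgery}, Geom. Topol. \textbf{16} (2012), 301--389.

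\bibitem{BO} F. Bourgeois and A. Oancea, \emph{Symplectic homology, autonomous Hamiltonians, and Morse-Bott moduli spaces}, Duke Math. J. \textbf{146} (2009), 71--174.

\bibitem{C} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{DM} A. Daemi and M. Miller Eismeier, \emph{Instantons and rational homology spheres}, arXiv:2210.14071.

\bibitem{Fr} U. Frauenfelder, \emph{The Arnold-Givental conjecture and moment Floer homology}, Int. Math. Res. Not. (2004), 2179--2269.

\bibitem{Fu} K. Fukaya, \emph{Floer homology of connected sum of homology 3-spheres}, Topology \textbf{35} (1996), 89--136.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{Finite volume flows and Morse theory}, Ann. of Math. \textbf{153} (2001), 1--25.

\bibitem{HN} M. Hutchings and J. Nelson, \emph{Axiomatic $S^1$ Morse-Bott theory}, Algebr. Geom. Topol. \textbf{20} (2020), 1641--1690. Our references are to the arXiv version, arXiv:1711.09996.

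\bibitem{HN2} M. Hutchings and J. Nelson, \emph{$S^1$-equivariant contact homology for hypertight contact forms}, J. Topol. \textbf{15} (2022); arXiv:1906.03457.

\bibitem{Z} Z. Zhou, \emph{Morse-Bott cohomology from homological perturbation theory}, Algebr. Geom. Topol. \textbf{24} (2024), 1321--1429.

\end{thebibliography}

\end{document}
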